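\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\BIS}{\#\mathtt{BIS}}
\newcommand{\ferro}{\mbox{\scshape Ferro}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp Degree and Field Thresholds for Ferromagnetic Two-spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Liu, Lu and Zhang proved that a ferromagnetic two-spin system with edge weights $\beta<\gamma$ is $\BIS$-hard once its uniform external field $\mu$ is large. We find the exact degree at which this hardness begins. For all $\mu$ above an explicit $\mu_0$, the problem on graphs of maximum degree $\Delta$ is $\BIS$-equivalent if $\mu<(\gamma/\beta)^{\Delta/2}$, and has an FPRAS otherwise. In a range of parameters that contains all $\beta\ge1$ with $\beta\gamma\le4$, we bring $\mu_0$ into the integrality gap left by Guo and Lu. When their critical degree is an integer, $\mu_0$ is then exactly their threshold $\lambda_c$. For example, the system $(\beta,\gamma)=(1,4)$ is $\BIS$-equivalent for $16<\mu<2^\Delta$, and tractable for $\mu<16$ and for $\mu\ge2^\Delta$.
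\end{abstract}

\section{Introduction}

A two-spin system is given by an edge matrix $\mathbf A=\begin{bmatrix}\beta&1\\1&\gamma\end{bmatrix}$ and an external field $\mu>0$. Its \emph{partition function} on a graph $G(V,E)$ is
\[
Z(G)=\sum_{\sigma\in\{0,1\}^V}\mu^{|\sigma^{-1}(0)|}\prod_{(u,v)\in E}A_{\sigma_u,\sigma_v}.
\]
The system is \emph{ferromagnetic} if $\beta\gamma>1$. We write $\ferro_\Delta(\beta,\gamma,\mu)$ for the problem of approximating $Z(G)$ on simple graphs of maximum degree at most $\Delta$, and omit $\Delta$ when the degree is unrestricted. The parameters are fixed, efficiently computable reals.

The Ising model $\beta=\gamma$ has a fully polynomial-time randomized approximation scheme (FPRAS)~\cite{JS93}, so by symmetry we assume $\beta<\gamma$. Every ferromagnetic two-spin system has an approximation-preserving reduction to $\BIS$, the problem of counting independent sets in bipartite graphs~\cite{GJ07}. Thus $\BIS$-hardness, which is believed to rule out an FPRAS~\cite{DGGJ04}, is the same here as $\BIS$-equivalence.

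The main theorem of Liu, Lu and Zhang~\cite{LLZ14} says that $\ferro(\beta,\gamma,\mu)$ is $\BIS$-hard for all sufficiently large $\mu$. Guo and Lu~\cite{GL18} later identified the critical values
\[
\Delta_c=\frac{\sqrt{\beta\gamma}+1}{\sqrt{\beta\gamma}-1},\qquad
\lambda_c=\left(\frac\gamma\beta\right)^{(\Delta_c+1)/2}.
\]
They gave a deterministic scheme (FPTAS) when $\Delta<\Delta_c+1$, and another for all degrees when $\beta\le1$ and $\mu<\lambda_c$.

The hardness results in these papers stay away from both values. Even with vertex-dependent fields, they need fields beyond $(\gamma/\beta)^{(\lfloor\Delta_c\rfloor+2)/2}$, which leaves an integrality gap. To pass to a uniform field one attaches gadgets that simulate other fields. This raises the degree, and it calls for a larger $\mu$, since fields just below $\mu$ cannot in general be simulated.

Our first result removes the loss in the degree completely.

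\begin{theorem}\label{thm:degree}
Let $\beta<\gamma$, $\beta\gamma>1$ and
\[
\mu_0=\left(\frac\gamma\beta\right)^{\Delta_c+\frac{\ln(\gamma/\beta)}{\ln(\beta\gamma)}+\frac32}.
\]
For every $\mu>\mu_0$ and every $\Delta$, the problem $\ferro_\Delta(\beta,\gamma,\mu)$ is $\BIS$-equivalent if $\mu<(\gamma/\beta)^{\Delta/2}$, and has an FPRAS otherwise.
\end{theorem}

The FPRAS follows directly from~\cite{JS93,GJP03}; the new part is the matching hardness. Unless $\BIS$ has an FPRAS, the exponent of $\mu_0$ is optimal up to an absolute constant factor (Appendix~\ref{app:easy}). Our second result gives a far more precise value.

\begin{theorem}\label{thm:field}
Let $\beta<\gamma$, $1<\beta\gamma\le4$ and $\Delta_c\ln^2(\gamma/\beta)\le6$. Then Theorem~\ref{thm:degree} holds with $\mu_0=\lambda_c\,(\gamma/\beta)^{g/2}$, where
\[
g=\min\left\{\lceil\Delta_c\rceil-\Delta_c,\ \ \frac{\Delta_c\ln^2(\gamma/\beta)}{20}+\frac1{2\Delta_c}\right\}.
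\]
\end{theorem}

If $\beta\ge1$, the last hypothesis follows from the others, and $g\le1.4/\Delta_c$. The hypotheses also allow a range of $\beta<1$. The earlier bound for vertex-dependent fields and unrestricted degree corresponds to $g=\lfloor\Delta_c\rfloor+1-\Delta_c$.\footnote{For $(\beta,\gamma)=(1,2)$, hardness is stated in~\cite{LLZ14} for $\mu>12$, and the bound for vertex-dependent fields is about $11.31$. Our proof gives hardness for all $\mu\ge11$, at the optimal degree. Here $\lambda_c\approx10.66$.} When $\Delta_c$ is an integer we have $g=0$, and the hardness meets the algorithm of Guo and Lu.

\begin{corollary}\label{cor:exact}
In Theorem~\ref{thm:field}, suppose that $\Delta_c$ is an integer and $\beta\le1$. For every $\Delta$ and every $\mu\ne\lambda_c$, the problem $\ferro_\Delta(\beta,\gamma,\mu)$ is $\BIS$-equivalent if
\[
\lambda_c<\mu<(\gamma/\beta)^{\Delta/2},
\]
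and has an FPRAS otherwise.
\end{corollary}

The upper transition is sharp for all $\beta<\gamma$, as soon as the degree is supercritical.

\begin{theorem}\label{thm:upper}
Let $\beta<\gamma$, $\beta\gamma>1$ and $\Delta>\Delta_c+1$. There is $\mu_1<(\gamma/\beta)^{\Delta/2}$ such that $\ferro_\Delta(\beta,\gamma,\mu)$ is $\BIS$-equivalent for all $\mu_1<\mu<(\gamma/\beta)^{\Delta/2}$.
\end{theorem}

Our proofs do not simulate prescribed fields. Written as an Ising model, the system has a positive field at vertices of low degree and a negative field at vertices of high degree. We mix the two consecutive degrees at which the sign changes in a random graph. As their proportion varies, the magnetization passes from positive to negative, and we show that it cannot pass through zero continuously. For large fields this follows from a first moment bound. Near $\lambda_c$, a continuous passage would give a stable solution of the tree recursion with zero magnetization, and we prove that there is none.

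This argument yields two coexisting phases but says almost nothing about them. We therefore need a reduction that works without a description of the phases. It applies many weak interactions at random places, and tunes them until the magnetization of a gadget takes essentially two values.

Some cases remain. We do not treat the point $\mu=\lambda_c$, or the window between $\lambda_c$ and $\mu_0$ when $\Delta_c$ is not an integer. Outside the range of Theorem~\ref{thm:field}, our $\mu_0$ can be larger than the bound of~\cite{LLZ14} for unrestricted degree.

\subsection{Related works}

Algorithms for $\beta>1$, up to a field smaller than $\lambda_c$, are due to Guo, Liu and Lu~\cite{GLL20} and to Feng, Guo and Yang~\cite{FGY26}. Guo and Lu~\cite{GL18} observed that an irregular tree can lose correlation decay before any regular tree does, which suggests mixing degrees. Random graphs as phase gadgets are familiar from Sly~\cite{Sly10} and Cai et al.~\cite{CGG16}. Deriving $\BIS$-hardness from a first-order transition goes back to work on the Potts model~\cite{GJ12,GSVY16}. In those reductions the phases are computed explicitly. The use of a contracting recursion to build accurate gadgets comes from~\cite{LLZ14}. The first half of the proof of Lemma~\ref{lem:cavity} is a standard cavity argument, see for example~\cite{CP18}, and its averaging step resembles that of~\cite{AHL02}.

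\section{Hardness from Coexistence}

Throughout the paper we put
\[
J=\tfrac14\ln(\beta\gamma),\qquad b=\tfrac14\ln(\gamma/\beta),\qquad \theta=\tanh J=1/\Delta_c,
\]
and define $D$ by $\mu=(\gamma/\beta)^{D/2}$. Rename the spins $0,1$ as $+1,-1$. Up to an explicit factor, the weight of a configuration is
\begin{equation}\label{eq:ising}
\exp\Big(J\sum_{(u,v)\in E}\sigma_u\sigma_v+\sum_v h_v\sigma_v\Big),\qquad h_v=b\,(D-d_v),
\end{equation}
where $d_v$ is the degree of $v$. From now on ``field'' refers to $h_v$. The condition $\mu<(\gamma/\beta)^{\Delta/2}$ reads $D<\Delta$, and $\mu=\lambda_c$ reads $D=\Delta_c+1$.

Gibbs expectations are written $\avg\cdot$. We use the FKG and Griffiths inequalities freely. The \emph{effective field} of $v$ is $\artanh\avg{\sigma_v}$. A graph whose root has effective field $x$, when joined by an edge to another vertex, adds
\[
\ell(x)=\artanh(\theta\tanh x)
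\]
to the field of that vertex. We have $|\tanh''|\le0.77$ and
\[
\ell'(x)=\frac{\tanh(x+J)-\tanh(x-J)}2=\theta\,\frac{1-\tanh^2x}{1-\theta^2\tanh^2x}.
\]
Hence
\begin{equation}\label{eq:ell}
|\ell|\le J,\qquad \theta e^{-x^2}\le\ell'(x)\le\theta,\qquad|\ell''|\le0.77J.
\end{equation}

In this section $2<D<\Delta$. Implicit constants may depend on $\beta,\gamma,\mu,\Delta$, and $h^*>0$ is the constant given by Lemma~\ref{lem:gadgets} below.

\begin{definition}[Slotted graph]
A \emph{slotted graph} is a simple graph of maximum degree at most $\Delta$ with a nonempty set of marked vertices, called \emph{slots}, of degree at most $\Delta-1$. A slot has field $b(D-d_v-1)+h^*$, and any other vertex has field $b(D-d_v)$. We write $M$ for the average spin of the slots.
\end{definition}

A slot is thus a vertex that is waiting for one more edge, through which it expects to receive the field $h^*$.

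\begin{definition}[Coexistence]\label{def:coex}
\emph{Coexistence} holds at degree $\Delta$ if there is $w>0$ with the following property. For every $\delta>0$ there are a slotted graph $G$ and a number $m$ such that the disjoint union of any sufficiently large number of copies of $G$ satisfies
\[
\Pr[M\le m-w]\ge e^{-\delta L}\quad\text{and}\quad\Pr[M\ge m+w]\ge e^{-\delta L},
\]
where $L$ is the total number of slots.
\end{definition}

\begin{theorem}\label{thm:coex}
If coexistence holds at degree $\Delta$, then $\ferro_\Delta(\beta,\gamma,\mu)$ is $\BIS$-hard.
\end{theorem}

The first subsection builds weak fields and couplings within the degree bound. The second uses them to prove Theorem~\ref{thm:coex}.

\subsection{Tails and Wires}

A \emph{tail} is a gadget attached by one edge to a vertex with spin $\sigma$. A \emph{wire} is attached by one edge to each of two vertices, with spins $\sigma,\sigma'$. The vertices of a gadget have the fields~\eqref{eq:ising}, with the attaching edges counted.

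\begin{lemma}\label{lem:gadgets}
There are $h^*>0$ and $0<\rho<1$ such that for every $j\ge1$ there are two tails and a wire, of size $O(j)$ and maximum degree at most $\Delta$, whose contributions are proportional to
\[
e^{(h^*+\eps_j^+)\sigma},\qquad e^{(h^*-\eps_j^-)\sigma},\qquad e^{\kappa_j\sigma\sigma'+(h^*+\eps_j)(\sigma+\sigma')}.
\]
Here $\eps_j^+,\eps_j^-,\kappa_j$ are positive and $\Theta(\rho^j)$, and $\eps_j=O(\rho^j)$.
\end{lemma}

\begin{proof}
The gadgets are chains of links, in which the exit of each link is joined by an edge to the entry of the next. The link $\mathcal P$ is a single vertex. The link $\mathcal N$ is $K_{\Delta+1}$ minus an edge, whose two ends are the entry and the exit. A link maps the effective field at the previous exit to the effective field at its own exit. This map is smooth, with derivative in $(0,\theta]$, so it has a unique fixed point.

Inside a chain, $\mathcal P$ has field $b(D-2)>0$ and all vertices of $\mathcal N$ have field $b(D-\Delta)<0$. So their fixed points satisfy $x_{\mathcal N}<0<x_{\mathcal P}$. Let $x^*$ be the fixed point of the symmetric link $\mathcal W=\mathcal P^a\mathcal N\mathcal P^a$. Since $\mathcal W(x_{\mathcal P})<x_{\mathcal P}$, we have $x^*<x_{\mathcal P}$. For a large constant $a$ we also have $x^*>0$. Put $h^*=\ell(x^*)$ and $\rho=\mathcal W'(x^*)$.

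For fixed $x\ne x^*$ in $[-\infty,\infty]$, the difference $\ell(\mathcal W^j(x))-h^*$ has the sign of $x-x^*$ and magnitude $\Theta(\rho^j)$. A tail consists of a leaf, a fixed long chain of $\mathcal P$'s or of $\mathcal N$'s, and then $\mathcal W^j$. The wire is $\mathcal W^j$. Fixing the spin at one of its ends amounts to taking $x=\pm\infty$, which gives the bounds on $\kappa_j$ and $\eps_j$.
\qed
\end{proof}

All these quantities, and the constants of proportionality, are computed by multiplying $2\times2$ matrices. To \emph{close} a slot is to attach a tail of polynomial length, which changes the weights by an exponentially small relative error. Closing all slots turns a slotted graph into an instance of $\ferro_\Delta(\beta,\gamma,\mu)$.

Gadgets placed at random act as an interaction between average spins.

\begin{lemma}\label{lem:simulate}
Take $n$ disjoint slotted graphs with $L$ slots each and slot averages $M_1,\dots,M_n$. Let $Q$ be a polynomial of degree at most two in the $M_i$, with nonnegative quadratic coefficients. Suppose the absolute values of its coefficients sum to at most $R$, where $1\le R\le c_0L$ and $c_0$ is a small constant.

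One can attach gadgets to at most $L/2$ random slots so that the weights are multiplied by a known constant and by $e^{\hat Q}$, where $|\hat Q|=O(R)$. With probability at least $1-e^{-R}$,
\begin{equation}\label{eq:sim}
|\hat Q-Q|=O\big(R^{3/2}L^{-1/2}+n^2R/L\big)
\end{equation}
outside a set of configurations that has Gibbs probability at most $e^{-R}$ after reweighting by either $e^Q$ or $e^{\hat Q}$. The constants do not depend on the graphs.
\end{lemma}

\begin{proof}
Choose $j$ with $\rho^j$ within a factor $1/\rho$ of $CR/L$, for a large constant $C$. For a monomial $cM_iM_{i'}$ use $\lfloor c/\kappa_j\rfloor$ wires between graphs $i$ and $i'$. Then add tails of the appropriate sign to graph $i$, until their excess fields and those of the wire ends sum to the coefficient of $M_i$, up to $O(\rho^j)$. This takes $O(R/\rho^j)\le L/2$ slots. Fill the slots of each graph in a uniformly random order, wires first.

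Fix a configuration. The mean of $\hat Q$ over the random orders is $Q+O(n^2R/L)$, where the error comes from rounding and from sampling without replacement. A transposition changes $\hat Q$ by $O(R/L)$. By Azuma's inequality, a deviation $z$ from the mean has probability at most $2\exp(-\Omega(z^2L/R^2))$.

So for any constant $C'$ we can make~\eqref{eq:sim} fail with probability at most $e^{-(C'+1)R}$. By Markov's inequality, with probability at least $1-e^{-R}$ the failing configurations have Gibbs probability at most $e^{-C'R}$. Either reweighting multiplies this by $e^{O(R)}$, so a large $C'$ suffices.
\qed
\end{proof}

In particular, an oracle for $\ferro_\Delta(\beta,\gamma,\mu)$ lets us estimate $\avg{e^Q}$ within relative error $\xi$, provided that $L$ is a sufficiently large polynomial in $R$, $n$ and $1/\xi$.

\subsection{The Reduction}

Cai et al.~\cite{CGG16} proved that the anti-ferromagnetic Ising model with a nonzero field is $\BIS$-hard on bounded degree bipartite graphs in the tree non-uniqueness region. Reversing the spins on one side gives the following form.

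\begin{theorem}[\cite{CGG16}]\label{thm:source}
There are constants $\Delta_0,J_0,h_0>0$ for which it is $\BIS$-hard to approximate
\[
Z_0=\sum_{\sigma\in\{\pm1\}^n}\exp\Big(J_0\sum_{(i,i')\in E}\sigma_i\sigma_{i'}+\sum_ih_i\sigma_i\Big),
\]
given a graph of maximum degree $\Delta_0$ and fields $h_i\in\{\pm h_0\}$.
\end{theorem}

We build a substitute for one spin in two steps. The first makes both phases likely.

\begin{lemma}\label{lem:variance}
Assume coexistence. There is $v_0>0$ such that, given $L_0$, one can generate in time polynomial in $L_0$ a random list of slotted graphs with at least $L_0$ slots each, one of which has $\Var(M)\ge v_0$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Let $\kappa>0$ be a constant that is small in terms of $w$. Fix $G$ and $m$ from Definition~\ref{def:coex} for $\delta=\kappa w^2/8$. Take disjoint copies of $G$ with an even number $L\ge2L_0$ of slots in total. For each multiple $a$ of $1/L$ in $[-2,2]$, apply Lemma~\ref{lem:simulate} to
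\[
Q_a=\kappa L(M^2-2aM),\qquad R=5\kappa L,
\]
always with the same $j$ and the same random order. With probability $1-o(1)$ its conclusion holds for every $a$, and the error~\eqref{eq:sim} is $O(\kappa^{3/2}L)$.

Suppose $a\le m$. The values of $Q_a$ on $\{M\ge m+w\}$ exceed its values on $\{|M-m|\le w/2\}$ by at least $\kappa Lw^2/4$. After the gadgets are attached, the second event therefore has probability at most
\[
O\big(e^{-\kappa Lw^2/4+\delta L+O(\kappa^{3/2}L)}\big)+e^{-R}=o(1).
\]
The case $a\ge m$ is symmetric. The same comparison shows that $\Pr[M>m]$ is $1-o(1)$ for $a=-2$ and $o(1)$ for $a=2$.

Consecutive values of $a$ differ in $O(1)$ tails, so $\Pr[M>m]$ changes by a bounded factor at each step. Hence for some $a$, both $M>m+w/2$ and $M<m-w/2$ have probability bounded away from zero.

Keep the last $L/2$ slots of the random order, and close all other unused slots. For a fixed configuration, the average over the kept slots is within $w/4$ of $M$, except with probability $e^{-\Omega(w^2L)}$. For small $\kappa$ this is negligible even after Markov's inequality and a reweighting by $e^{O(\kappa L)}$. So the new slot average has variance bounded away from zero.
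\qed
\end{proof}

The second step concentrates $M$ near two values. For a random variable $M$, let
\[
r(M)=\min_{x,y}\E\big[(M^2-xM-y)^2\big]=\Var(M^2)-\frac{\Cov(M,M^2)^2}{\Var(M)}.
\]

\begin{lemma}\label{lem:twopoint}
Let $M\in[-1,1]$ have variance $v>0$, and let $A_0>0$. There are $A\in[0,A_0]$ and $|B|\le2A_0$ such that, after reweighting by $e^{AM^2+BM}$, we have $\Var(M)\ge v$ and $r(M)\le1/A_0$.
\end{lemma}

\begin{proof}
Let $B(A)$ solve $B(0)=0$ and $B'=-\Cov(M,M^2)/\Var(M)$, with moments taken in the reweighted law. Since $x^2$ is $2$-Lipschitz on $[-1,1]$, we have $|B'|\le2$. Along this curve $\E M$ is constant, and the derivative of $\E M^2$ is $r(M)\ge0$. So the variance never decreases. As $\E M^2$ stays in $[0,1]$, its derivative is at most $1/A_0$ somewhere in $[0,A_0]$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:coex}]
Take an instance of Theorem~\ref{thm:source} with $n$ vertices and accuracy $\eps$. We may assume $n/\eps$ is large. Put $A_0=(n/\eps)^3$, and apply Lemma~\ref{lem:variance} with $L_0$ a large polynomial in $A_0$.

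For each graph in the list, Lemma~\ref{lem:simulate} lets us evaluate $\ln\avg{e^{AM^2+BM}}$ to inverse polynomial accuracy. This function of $(A,B)$ has bounded third derivatives. Finite differences therefore give the means and covariances of $M$ and $M^2$ in the reweighted law to accuracy $1/A_0$. Search the list and a grid of mesh $1/A_0$ in $(A,B)$. By Lemma~\ref{lem:twopoint}, we find a graph and a pair $(A,B)$ with $\Var(M)\ge v_0/2$ and $r(M)=O(1/A_0)$.

The quadratic that attains $r(M)$ is orthogonal to $1$ and $M$, so it has two roots $r_-<r_+$ in $[-1,1]$. They are separated by a constant, because $\Var(M)=(r_+-\E M)(\E M-r_-)$. Let $U$ be the increasing affine function of $M$ that sends our estimates of the roots to $\pm1$. Then $U$ is bounded, its variance is bounded below, and
\begin{equation}\label{eq:sign}
\E|U-\sgn U|\le\E|U^2-1|=O(A_0^{-1/2}).
\end{equation}
Thus $\Pr[\sgn U=\pm1]=e^{\pm f}/(2\cosh f)$ for a bounded $f$, which we know to accuracy $O(A_0^{-1/2})$.

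Take $n$ independent copies of the reweighted system, and put
\[
H=J_0\sum_{(i,i')\in E}U_iU_{i'}+\sum_i(h_i-f)U_i .
\]
Given the other variables, $H$ is affine in $U_i$ with a bounded coefficient. By~\eqref{eq:sign}, replacing $U_i$ by its sign changes $\E e^H$ by a factor $1+O(A_0^{-1/2})$. Replacing all of them in turn gives
\[
\E e^H=\frac{Z_0}{(2\cosh f)^n}\,\exp\big(O(nA_0^{-1/2})\big).
\]
The left side is a ratio of two quantities covered by Lemma~\ref{lem:simulate}, with $Q=H+\sum_i(AM_i^2+BM_i)$ and with $Q=\sum_i(AM_i^2+BM_i)$. So the oracle yields $Z_0$ to the required accuracy.
\qed
\end{proof}

\section{Graphs with Two Degrees}

This section proves the hardness in Theorems~\ref{thm:degree} and~\ref{thm:field}. Write $D=k+\alpha$, where $k\ge2$ is an integer and $0\le\alpha<1$. By Theorem~\ref{thm:coex}, it is enough to prove coexistence at degree $\Delta=k+1$.

\subsection{The Random Graph}

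For $\pi\in[0,1]$ and a small $\eta\ge0$, take $n$ vertices in three classes:
\[
\begin{array}{l|c|c|c}
\text{class}&\ \text{proportion}\ &\ \text{degree}\ &\text{field}\\\hline
\text{low}&\ (1-\eta)(1-\pi)\ &k&b\alpha\\
\text{high}&(1-\eta)\pi&k+1&\ b(\alpha-1)\\
\text{slot}&\eta&k-1&b\alpha+h^*
\end{array}
\]
Round the class sizes to even numbers and pair the half-edges uniformly at random. The result is simple with probability bounded away from zero, and is then a slotted graph if $\eta>0$.

Let $Z_t$ and $\avg\cdot_t$ refer to the Ising model in which $td_v$ is added to the field of each $v$. Put $T=\frac1n\sum_vd_v\sigma_v$. Changing the class of a vertex, or switching two edges, changes $\ln Z_t$ by $O(1)$ under the natural coupling. So the functions $\frac1n\E\ln Z_t$ are Lipschitz in all the parameters, up to an error $O(1/n)$. We pass to a subsequence of $n$ along which they converge to a continuous limit $\phi(t)=\phi_{\pi,\eta}(t)$.

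By Azuma's inequality, $\frac1n\ln Z_t\to\phi(t)$ in probability. The function $\phi$ is convex in $t$. Where it is differentiable, the exponential Markov inequality gives
\begin{equation}\label{eq:conc}
\E\avg{(T-\phi'(t))^2}_t\to0.
\end{equation}

\begin{lemma}\label{lem:kink}
If $\eta>0$ and $\phi$ is not differentiable at $0$, then coexistence holds at degree $k+1$.
\end{lemma}

\begin{proof}
Fix a small $t>0$; no constant in this proof depends on $t$. Let $\delta_v=\avg{\sigma_v}_t-\avg{\sigma_v}_{-t}\ge0$. By convexity there is $c_1>0$ such that $\sum_v\delta_v\ge c_1n$ with high probability.

The conditional mean of $\sigma_u$ given the other spins is $\tanh(h_u+td_u+J\sum_{v\sim u}\sigma_v)$. For a neighbor $v$ and a small constant $c>0$, this remains increasing in $t$ and in all spins after $c\sigma_v$ is subtracted. Stochastic domination gives $\delta_u\ge c\delta_v$.

Vertices other than slots have degree at least two. So for a large constant $r$, with high probability all but $c_1n/4$ vertices are within distance $r$ of a slot. The exceptional vertices contribute at most $c_1n/2$ to $\sum_v\delta_v$. Moving along shortest paths to the slots, we obtain $\avg M_t-\avg M_{-t}\ge3w$ for a constant $w>0$.

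Fix a simple graph $G$ with this property, and let $m$ be the midpoint of the two means. In many copies of $G$, the event $M\ge m+w$ has probability at least $1/2$ at parameter $t$. The measures at $t$ and at $0$ differ pointwise by a factor $e^{O(tL/\eta)}$. The event $M\le m-w$ is treated in the same way at $-t$. Since $t$ is arbitrarily small, coexistence follows.
\qed
\end{proof}

Call $(\pi,\eta)$ \emph{balanced} if $\phi'(0)$ exists and equals $0$.

\begin{lemma}\label{lem:balanced}
If coexistence fails at degree $k+1$, then for every sufficiently small $\eta>0$ some pair $(\pi,\eta)$ is balanced.
\end{lemma}

\begin{proof}
Consider the set of $\pi$ with $\phi(t)\ge\phi(0)$ for all $t>0$, and the set of $\pi$ with $\phi(t)\ge\phi(0)$ for all $t<0$. Both are closed, and by convexity they cover $[0,1]$.

The first set contains $0$, since all fields are then nonnegative. For $\pi=1$ and $\eta=0$ all fields equal $b(\alpha-1)<0$, so $\phi(t)<\phi(0)$ for some $t>0$. This persists for small $\eta$, so the second set contains $1$.

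By connectedness the two sets meet. At a common point, $t=0$ minimizes $\phi$, and Lemma~\ref{lem:kink} shows that $\phi$ is differentiable there.
\qed
\end{proof}

For the rest of the section we assume that coexistence fails, and derive an upper bound on $D$. Fix a sequence of balanced pairs converging to some $(\pi,0)$.

\subsection{Large Fields}

\begin{lemma}\label{lem:first}
For every $0<\tau\le1$,
\[
(k+\pi)\ln(1+\tanh\tau J)\le\ln4+\min\{\tau b,\ \tau^2b^2\pi(1-\pi)\}.
\]
\end{lemma}

\begin{proof}
Consider a balanced pair. Let $\bar k$ be the average degree and $h$ the field of a uniformly random vertex. By~\eqref{eq:conc}, with high probability at least half of $Z_{t=0}$ comes from configurations with $T=o(1)$.

Fix such a configuration. Pairing its half-edges at random is equivalent to fixing the pairing, giving the half-edges independent uniform signs, and conditioning on the sum of the signs. The conditioning event has probability $e^{-o(n)}$. Hence
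\[
\E\prod_{(u,v)\in E}e^{\tau J\sigma_u\sigma_v}\le(\cosh\tau J)^{|E|}e^{o(n)}.
\]
Using $(\sum x_i)^\tau\le\sum x_i^\tau$ and Markov's inequality, we get
\begin{equation}\label{eq:annealed}
\tau\phi(0)\le\frac{\bar k}2\ln\cosh\tau J+\ln2+\E\ln\cosh\tau h.
\end{equation}
The two constant configurations give $\phi(0)\ge\bar kJ/2+|\E h|$. Since $\ln\cosh$ is $1$-Lipschitz, it follows that
\[
\bar k\ln(1+\tanh\tau J)\le\ln4+2\,\E\ln\cosh\big(\tau(h-\E h)\big).
\]
Let $\eta\to0$ and use $\ln\cosh x\le\min\{|x|,x^2/2\}$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:degree}]
Choose $\tau$ so that $y=\tau J=\min\{J,1/2\}$. Then $\ln(1+\tanh y)=y-\ln\cosh y\ge3y/4$, and $1/y\le\Delta_c+1$. Lemma~\ref{lem:first} gives
\[
k\le\frac{4\ln4}{3y}+\frac{4b}{3J}<2\Delta_c+2+\frac{2b}J.
\]
So $D<2\Delta_c+3+2b/J$, which means $\mu<\mu_0$. For $\mu>\mu_0$, coexistence therefore holds at the least integer $\Delta>D$. The FPRAS for $\Delta\le D$ is in Appendix~\ref{app:easy}.
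\qed
\end{proof}

\subsection{Fields near the Threshold}

We now assume the hypotheses of Theorem~\ref{thm:field} and $\mu>\lambda_c$. In our notation they are
\begin{equation}\label{eq:hyp}
\theta\le1/3,\qquad b^2\le3\theta/8,\qquad D>\Delta_c+1.
\end{equation}
In particular $d:=k-1\ge3$, and $\ln(1+\theta)\ge0.86\theta>b^2$. Lemma~\ref{lem:first} with $\tau=1$ then gives $(1+\theta)^k\le4$, so
\begin{equation}\label{eq:ktheta}
k\theta\le1.607.
\end{equation}
To go further we use the tree recursion.

\begin{lemma}\label{lem:cavity}
There are $p\in[0,1]$ and a bounded random variable $X$ with the following properties. Let $K$ be $d+1$ with probability $p$ and $d$ otherwise, and let $X_1,X_2,\dots$ be copies of $X$, with all these variables independent. Then
\begin{gather}
X\ \text{has the law of}\ \ b(\alpha+d-K)+\sum_{i=1}^K\ell(X_i),\label{eq:fixed}\\
\E\tanh(X+\ell(X_1))=0,\label{eq:zero}\\
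\E\ln K+\E\ln\ell'(X)\le0.\label{eq:stable}
\end{gather}
\end{lemma}

\begin{proof}
Take a balanced pair and a small $t>0$ at which $\phi$ is differentiable. For an edge $(u,v)$, let the \emph{message} $x_{u\to v}$ be the effective field of $u$ after that edge is deleted, with all fields unchanged. Let $x'_{u\to v}\ge x_{u\to v}$ be the same quantity at parameter $t$. Messages are uniformly bounded. The next three paragraphs apply to both parameters at once, and $o(1)$ is meant in probability.

Choose $r\ge2$ random vertices, called centers, with $r$ fixed. With high probability their half-edges lead to distinct vertices that are not centers, so they span $r$ disjoint stars. Covariances of spins are nonnegative, so~\eqref{eq:conc} shows that all covariances between different stars are $o(1)$. For an FKG measure this implies that the stars are asymptotically independent~\cite{New80}. Indeed, if $f$ is a bounded function of the spins in a set $S$, then $C\sum_{v\in S}\sigma_v\pm f$ is increasing for a constant $C$. So covariances of such functions are bounded by covariances of spin sums.

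Let $G^-$ be the graph with the centers deleted. The law of the leaves of the stars in $G^-$ is obtained by reweighting with a product of functions, one for each star, each bounded above and away from zero. So leaves of different stars have covariance $o(1)$ in $G^-$ too. Given $G^-$ and the centers, the leaves are matched to the half-edges of the centers uniformly at random. Any two leaves fall in different stars with probability bounded below. Hence all pairs of leaves have covariance $o(1)$, and the leaves are asymptotically independent in $G^-$.

It follows that each message into a center $v$ is, up to $o(1)$, the effective field of that leaf in $G^-$. It also follows that
\begin{align*}
x_{v\to w}&=h_v+\sum_{u\sim v,\,u\ne w}\ell(x_{u\to v})+o(1),\\
\avg{\sigma_v}&=\tanh\Big(h_v+\sum_{u\sim v}\ell(x_{u\to v})\Big)+o(1),
\end{align*}
and likewise for $x'$ with $h_v+td_v$. The pairs $(x,x')$ entering the centers are drawn without replacement from a common list. Consider the empirical law, over the centers, of the class and the incoming pairs. On any fixed bounded continuous test function, it is within $O(r^{-1/2})+o(1)$ of a law in which the incoming pairs are i.i.d.\ and independent of the class. It is also within $O(r^{-1/2})$ of the empirical law over all vertices. Let $n\to\infty$ and then $r\to\infty$, and take a weak limit along typical graphs.

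Every message leaves one vertex and enters another. So we obtain a pair $(X,X')$ with $X\le X'$ that has the law of
\[
\Big(h+\sum_{i=1}^K\ell(X_i),\ \ h+t(K+1)+\sum_{i=1}^K\ell(X'_i)\Big).
\]
Here $h$ and $K+1$ are the field and degree of the vertex at a random half-edge. Moreover~\eqref{eq:zero} holds, and the same expression for $X'$ equals $\phi'(t)/\bar k$.

Put $Y=X'-X\ge t$ and $a=(\ell(X')-\ell(X))/Y$. The recursion gives $Y\ge\sum_{i\le K}a_iY_i$. By the inequality of arithmetic and geometric means,
\[
\E\ln Y\ge\E\ln K+\E\ln a+\E\ln Y.
\]
So $\E\ln K+\E\ln a\le0$.

Let $t\to0$. By convexity $\phi'(t)\to0$, which forces $\E Y\to0$. A weak limit therefore satisfies~\eqref{eq:stable}. Finally let $\eta\to0$ along our sequence and take one more weak limit. The slots disappear, and we get~\eqref{eq:fixed}--\eqref{eq:stable} with $p=(k+1)\pi/(k+\pi)$.
\qed
\end{proof}

Next we show that a solution with zero magnetization has small messages. Put $q=p(1-p)\le1/4$ and $s=(d+p)\theta$.

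\begin{lemma}\label{lem:moments}
We have $s\le1.11$, and
\begin{equation}\label{eq:two}
\E\ln(K\theta)\le1.8\,b^2q,\qquad|\alpha-p|\le1.8\,bq.
\end{equation}
\end{lemma}

\begin{proof}
Write $v=\Var(X)$, $\bar x=\E X$ and $\bar\ell=\E\ell(X)$. Since $\ell$ is $\theta$-Lipschitz, taking means and variances in~\eqref{eq:fixed} gives
\begin{equation}\label{eq:meanvar}
\bar x=b(\alpha-p)+(d+p)\bar\ell,\qquad(1-s\theta)\,v\le q\,(b+|\bar\ell|)^2.
\end{equation}
By~\eqref{eq:hyp} and~\eqref{eq:ktheta}, we have $s\theta\le0.536$, $b^2\le1/8$, and $|\bar\ell|\le J\le1.04\theta\le0.347$. Hence $v\le0.27$.

The variable $X+\ell(X_1)$ has mean $\bar y=\bar x+\bar\ell$ and variance at most $10v/9$. Taylor's theorem and~\eqref{eq:zero} give $|\tanh\bar y|\le0.385\cdot10v/9$, so $|\bar y|\le0.43v$. Similarly, by~\eqref{eq:ell},
\[
\bar\ell=a\bar x+z,\qquad\text{where }0<a\le\theta\text{ and }|z|\le0.385Jv\le0.134v.
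\]
Solving for $\bar x$ and $\bar\ell$ yields
\[
|\bar x|=\frac{|\bar y-z|}{1+a}\le0.57v,\qquad|\bar\ell|=\frac{|a\bar y+z|}{1+a}\le0.21v.
\]
Substituting into~\eqref{eq:meanvar},
\begin{equation}\label{eq:boot}
\sqrt v\,\big(\sqrt{1-s\theta}-0.105\sqrt v\big)\le b\sqrt q.
\end{equation}
The bracket is at least $0.626$. So $v\le0.08$ and $\E X^2\le1.03v$.

By~\eqref{eq:ell} and~\eqref{eq:stable}, $\E\ln(K\theta)\le\E X^2$. Taylor's theorem for the logarithm gives
\begin{equation}\label{eq:lns}
\ln s\le\E\ln(K\theta)+\frac q{2d^2}.
\end{equation}
The right side is at most $0.083+0.014$, so $s\le1.11$. With these improved bounds on $s$ and $v$, the bracket in~\eqref{eq:boot} is at least $0.763$. Thus $v\le1.72\,b^2q$ and $\E X^2\le1.8\,b^2q$, which proves the first inequality in~\eqref{eq:two}.

For the second, \eqref{eq:meanvar} gives $b(\alpha-p)=(1-(d+p)a)\bar x-(d+p)z$. Since $0<(d+p)a\le1.11$, its absolute value is at most
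\[
0.57v+0.385\cdot1.04\cdot1.11\,v\le1.02v\le1.8\,b^2q.
\]
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:field}]
Recall that $D=d+1+\alpha$. Suppose first that $d\ge\Delta_c$. Then
\[
\E\ln(K\theta)\ge(1-p)\ln(d\theta)+p\ln(1+\theta)\ge0.86\,\theta p,
\]
whereas $1.8\,b^2q\le0.675\,\theta p$. So~\eqref{eq:two} forces $p=0$, $d\theta=1$ and $\alpha=0$. This says $D=\Delta_c+1$, contrary to~\eqref{eq:hyp}.

Hence $d<\Delta_c<d+1$, and $D<\lceil\Delta_c\rceil+1$. For $1\le s\le1.11$ we have $s-1\le1.06\ln s$. Also $\Delta_c/d\le4/3$. So~\eqref{eq:two} and~\eqref{eq:lns} give
\[
d+p-\Delta_c=(s-1)\Delta_c\le0.48\,b^2\Delta_c+0.24/\Delta_c,
\]
which is trivially true if $s<1$. Moreover,
\[
\alpha-p\le0.45\,b\le0.225\,(b^2\Delta_c+1/\Delta_c).
\]
Adding the two bounds, $D-\Delta_c-1\le0.8\,b^2\Delta_c+1/(2\Delta_c)$. This is the second term in the definition of $g$.

We have shown that if $D>\Delta_c+1$ and coexistence fails, then $D\le\Delta_c+1+g$. Theorem~\ref{thm:coex} completes the proof.
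\qed
\end{proof}

Corollary~\ref{cor:exact} follows from Theorem~\ref{thm:field}, the FPTAS of~\cite{GL18} for $\beta\le1$ and $\mu<\lambda_c$, and Proposition~\ref{prop:easy}.

For given parameters, \eqref{eq:two} is stronger than Theorem~\ref{thm:field}. Take $(\beta,\gamma)=(1,2)$, where the only case left is $d=5$. The first inequality gives $p<0.875$, and the second then gives $\alpha<0.91$. So coexistence holds for all $D\ge6.91$, and in particular for all $\mu\ge11$.

\appendix

\section{Every Supercritical Degree}

We prove Theorem~\ref{thm:upper}. Let $k=\Delta-1$, so that $k\theta>1$. We must show coexistence for all $\alpha<1$ close to $1$. The random graph model also makes sense at $\alpha=1$, and we perturb from there.

At $\alpha=\pi=1$ and $\eta=0$, the model is the zero-field Ising model on a random $\Delta$-regular graph. Its limiting free energy is the Bethe value at the largest fixed point of $x=k\ell(x)$~\cite{DM10}. For $k\theta>1$ this is strictly greater than $\ln2+\frac\Delta2\ln\cosh J$, so~\eqref{eq:annealed} fails for $\tau=1$. By continuity, there is $\pi_0<1$ such that no pair $(\pi,\eta)$ with $\pi\in[\pi_0,1]$ is balanced, provided $\alpha$ is near $1$ and $\eta$ is small.

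Now take $\alpha=1$, $\pi=\pi_0$ and $\eta=0$. The field is $b$ on the set $S$ of low vertices and $0$ elsewhere. We claim that $\phi$ is differentiable at $0$.

Consider any graph with a field $b'>0$ on a set $S$ and no field elsewhere. By the GHS inequality~\cite{GHS70}, $\avg{\sum_{v\in S}\sigma_v}$ is concave in $b'$. It vanishes at $b'=0$, so its derivative is at most $|S|/b'$. Integrating over $b'\in[b/2,3b/2]$ bounds the moment generating function at $b'=b$. It follows that the average spin on $S$ deviates from its mean by $w$ with probability at most $2e^{-c|S|}$, where $c>0$ depends only on $b$ and $w$. If $\phi$ were not differentiable at $0$, the proof of Lemma~\ref{lem:kink}, with $S$ in place of the slots, would contradict this bound. This proves the claim.

By the Griffiths inequality $\phi'(0)>0$, so $\phi(-t)<\phi(0)$ for some $t>0$. This inequality persists at $\pi=\pi_0$ when $\alpha<1$ is near $1$ and $\eta$ is small. Fix such an $\alpha$. The proof of Lemma~\ref{lem:balanced} then works on $[\pi_0,1]$ in place of $[0,1]$. That interval contains no balanced pair, so coexistence holds, and Theorem~\ref{thm:coex} applies.

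\section{Tractable Cases}\label{app:easy}

\begin{proposition}\label{prop:easy}
If $\mu\ge(\gamma/\beta)^{\Delta/2}$, then $\ferro_\Delta(\beta,\gamma,\mu)$ has an FPRAS.
\end{proposition}

\begin{proof}
Since $D\ge\Delta$, every field in~\eqref{eq:ising} is nonnegative. The ferromagnetic Ising model with nonnegative vertex-dependent fields has an FPRAS~\cite{JS93,GJP03}.
\qed
\end{proof}

Finally we compare the bound $D>2\Delta_c+2b/J+3$ of Theorem~\ref{thm:degree} with two tractable cases in which $D<\Delta$.

First, $\Delta=\lceil\Delta_c\rceil$ is smaller than $\Delta_c+1$, so this degree admits an FPTAS for every $D$~\cite{GL18}.

Second, let $\Delta\le b/(4J)$ and $D=\Delta-1/2$. Then $|h_v|\ge b/2$ for every vertex, and its neighbors contribute at most $b/4$. The total influence on a vertex is at most $\Delta J\cosh^{-2}(b/4)\le be^{-b/2}<1$. So Dobrushin's condition holds under every pinning, and there is an FPRAS.

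Unless $\BIS$ has an FPRAS, any valid threshold for $D$ in Theorem~\ref{thm:degree} is therefore at least $\max\{\Delta_c,\ b/(4J)-3/2\}$. Since $\Delta_c>1$, this is within an absolute constant factor of ours.

\end{document}
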